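\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\chia}{\chi_{\rm a}}
\newcommand{\cha}{\operatorname{ch}_{\rm a}}
\newcommand{\dens}{\widetilde{\nabla}_{1/2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Acyclic Colorings of Graphs without Dense Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every graph $H$ that appears in a graph $G$ with each edge subdivided at most once has at most $d|V(H)|$ edges.
It is known that the acyclic chromatic number of $G$ is then bounded by a polynomial in $d$.
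We show that the correct exponent is $3/2$: the largest acyclic chromatic number of such a graph is $\Omega(d^{3/2}/(\log d)^{1/4})$ and $O((d\log d)^{3/2})$.
The upper bound holds for list colorings, and the lower bound holds even if the assumption is made for all topological minors.
As a consequence, $k$-planar graphs have acyclic colorings with $k^{3/4+o(1)}$ colors.

Further, we show that the largest acyclic chromatic number of a graph of $3$-admissibility $p$ is $p^{4/3+o(1)}$.
Thus the exponent found by Alon, McDiarmid and Reed for the maximum degree remains valid for a parameter that allows unbounded degrees.
\end{abstract}

\section{Introduction}

A proper vertex coloring of a graph $G$ is \emph{acyclic} if every cycle receives at least three colors.
The \emph{acyclic chromatic number} $\chia(G)$, introduced by Gr\"unbaum~\cite{Gru}, is the least number of colors in such a coloring.
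The \emph{acyclic choice number} $\cha(G)$ is the least $k$ such that an acyclic coloring can be chosen from any assignment of lists of $k$ colors to the vertices.
Erd\H{o}s asked how large $\chia(G)$ can be for a given maximum degree.
The following theorem determines the exponent.

\begin{theorem}[Alon, McDiarmid and Reed~\cite{AMR}]\label{thm:AMR}
The largest acyclic chromatic number of a graph of maximum degree at most $\Delta$ is $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $O(\Delta^{4/3})$.
\end{theorem}

We study the same question for sparse graphs of unbounded degree.
It is not enough to bound the density of subgraphs, because the graphs obtained from complete graphs by subdividing every edge once have unbounded acyclic chromatic number.
Dvo\v{r}\'ak~\cite{Dvo08} showed that subdivisions are the only additional obstruction: a graph of large acyclic chromatic number either has large chromatic number or contains the $1$-subdivision of a graph of large chromatic number.
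This points to the following standard measure of sparsity, see~\cite{NO12}.

\begin{definition}
The {\bf subdivision density} $\dens(G)$ is the maximum of $|E(H)|/|V(H)|$ over all graphs $H$ such that some subgraph of $G$ is obtained from $H$ by subdividing each edge at most once.
\end{definition}

All graphs here are finite and simple, and $\log$ is the natural logarithm.
For a positive integer $d$, let $\cS_d$ be the class of graphs $G$ with $\dens(G)\leq d$.
Let $\cT_d\subseteq\cS_d$ be the class of graphs all of whose topological minors $H$ satisfy $|E(H)|\leq d|V(H)|$.
We write $\chia(\cF)$ and $\cha(\cF)$ for the suprema of $\chia$ and $\cha$ on a class $\cF$.

Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO03} bounded $\chia(G)$ by a quadratic function of the largest density of a minor of $G$.
A version of their argument given by Esperet and Wiechert~\cite{EW} yields $\chia(\cS_d)=O(d^3)$, while Theorem~\ref{thm:AMR} gives $\chia(\cT_d)\geq d^{4/3-o(1)}$.
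These upper bounds are in fact bounds on the star chromatic number.
The other standard route is the inequality of Kierstead and Yang~\cite{KY}, which bounds $\chia$ by the strong $2$-coloring number.
Neither route can give $o(d^2)$ on $\cT_d$.
Indeed, graphs of tree-width $d$ can have star chromatic number $\binom{d+2}{2}$~\cite{ACKKR}, and $d$-regular graphs of girth five have strong $2$-coloring number $\Omega(d^2)$.
Our main result determines the exponent, which turns out to be neither $4/3$ nor $2$.

\begin{theorem}\label{thm:density}
There are constants $c,C>0$ such that for every $d\geq 2$ and $\cF\in\{\cS_d,\cT_d\}$ we have
\[
 c\,\frac{d^{3/2}}{(\log d)^{1/4}}\leq\chia(\cF)\leq\cha(\cF)\leq C\,(d\log d)^{3/2}.
\]
\end{theorem}

The upper bound applies directly to classes for which an edge bound is known.
Recall that a graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge.

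\begin{corollary}\label{cor:classes}
Let $k,t\geq 2$.
If $G$ is $k$-planar, then $\cha(G)=O(k^{3/4}(\log k)^{3/2})$.
If $G$ has no immersion of $K_t$, then $\cha(G)=O((t\log t)^{3/2})$.
\end{corollary}

For $k$-planar graphs, the best earlier bound that we know of is linear in $k$.
It follows from~\cite{KY} and the bound on strong coloring numbers of van den Heuvel and Wood~\cite{HW}.

\medskip

Theorem~\ref{thm:density} shows that the maximum degree in Theorem~\ref{thm:AMR} cannot be replaced by the density of topological minors.
Next we show that, up to a logarithmic factor, it can be replaced by the admissibility~\cite{Dvo13,KT}.
Given a linear ordering $<$ of $V(G)$, a path is a \emph{back path from $v$} if it starts at $v$, ends at a vertex $u<v$, and all its inner vertices are larger than $v$.
The \emph{$r$-admissibility} of $G$ is the least $p$ for which there is an ordering such that no vertex $v$ has more than $p$ back paths of length at most $r$ that pairwise share only $v$.
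Let $\cA_{r,p}$ be the class of graphs of $r$-admissibility at most $p$.
For every $r$, it contains all graphs of maximum degree at most $p$ and all graphs of tree-width at most $p$.

\begin{theorem}\label{thm:adm}
There are constants $c,C>0$ such that for all $r\geq 3$ and $p\geq 2$ we have
\[
 c\,\frac{p^{4/3}}{(\log p)^{1/3}}\leq\chia(\cA_{r,p})\leq\cha(\cA_{r,p})\leq C\,(p\log p)^{4/3}.
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:adm} is that of Theorem~\ref{thm:AMR}.
We do not determine the logarithmic factors in Theorems~\ref{thm:density} and~\ref{thm:adm}.
We also leave open the exponent for $r=2$, which lies between $4/3$ and $3/2$ because $\cA_{3,p}\subseteq\cA_{2,p}\subseteq\cS_p$.

In Section~\ref{sec:prelim} we deduce Corollary~\ref{cor:classes}, prove the form of the local lemma that handles unbounded degrees, and construct the graphs for the lower bound.
Sections~\ref{sec:density} and~\ref{sec:adm} contain the proofs of Theorems~\ref{thm:density} and~\ref{thm:adm}.

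\section{Preliminary results}\label{sec:prelim}

\subsubsection*{Proof of Corollary~\ref{cor:classes}}

Let $G$ be $k$-planar, and let a subgraph of $G$ be obtained from a graph $H$ with $n$ vertices and $m$ edges by subdividing each edge at most once.
Then $H$ has crossing number at most $km$.
By the crossing lemma (see~\cite{AS}), this crossing number is at least $m^3/(64n^2)$ if $m\geq 4n$.
Hence $\dens(G)\leq 8\sqrt{k}$.

If $G$ has no immersion of $K_t$, then neither has any of its topological minors.
Every graph of minimum degree at least $200t$ has such an immersion~\cite{DDFMMS}, so $G\in\cT_{200t}$.
In both cases we apply Theorem~\ref{thm:density}.\qed

\subsection{Probabilistic lemmas}\label{subsec:prob}

We use the Lov\'asz Local Lemma in the following form, see~\cite{AS}.
Consider finitely many events determined by independent random variables.
If each event has probability at most $\pi$ and shares variables with at most $m-1$ others, and if $e\pi m\leq 1$, then with positive probability none of them occurs.

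In our applications a variable may influence arbitrarily many events.
However, each event will be unlikely already over a few key variables, whatever the others are, and each variable will be a key variable of few events.
The next lemma shows that this suffices.
Its proof fixes the variables in stages while keeping conditional probabilities small, a device familiar from Beck's algorithmic local lemma~\cite{Beck}.

\begin{lemma}\label{lem:LLL}
Let $D\geq 2$ be an integer, let $V$ be a finite set of independent random variables with finite ranges, and consider a finite family of events.
Suppose that each event $E$ comes with sets $\emptyset\neq K(E)\subseteq V(E)\subseteq V$ such that
\begin{enumerate}[label=(\roman*)]
 \item $E$ is determined by the variables in $V(E)$, and $|V(E)|\leq D$,
 \item each variable lies in $K(E)$ for at most $D$ events $E$,
 \item given any values of the variables outside $K(E)$, the probability of $E$ is at most $q=(2D)^{-10}$.
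\end{enumerate}
Then there is an outcome in which none of the events occurs.
\end{lemma}

\begin{proof}
For $y,z\in V$, let $m(y,z)$ be the number of events $E$ with $y\in K(E)$ and $z\in V(E)$.
Then $\sum_z m(y,z)\leq D^2$ for every $y$.
Let $R=2D^2$ and define a linear map $T$ on $\mathbb{R}^V$ by $(Tf)(z)=R^{-1}\sum_y m(y,z)f(y)$.
Its $\ell_1$-operator norm is at most $1/2$.
So $\varphi=\sum_{i\geq 0}T^i\mathbf{1}$ is well defined, $\varphi\geq 1$, and
\begin{equation}\label{eq:phi}
 \varphi(z)=1+\frac{1}{R}\sum_{y\in V}m(y,z)\varphi(y)\qquad\text{for all }z\in V.
\end{equation}
The \emph{level} of a variable $z$ is $\ell(z)=\lfloor\log_R\varphi(z)\rfloor\geq 0$.
The level $\ell(E)$ of an event $E$ is the largest level of a variable in $K(E)$.
If $z\in V(E)$, then $E$ contributes at least $R^{\ell(E)-1}$ to the right side of~\eqref{eq:phi}.
Since $\varphi(z)<R^{\ell(z)+1}$, we obtain two properties.
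\begin{enumerate}[label=(\alph*)]
 \item Every variable in $V(E)$ has level at least $\ell(E)-1$.
 \item Every variable $z$ lies in $V(E)$ for fewer than $R^2$ events $E$ with $\ell(E)\geq\ell(z)$.
\end{enumerate}

We fix the variables level by level, starting with the highest.
Once all variables of level at least $i$ are fixed, the events of level greater than $i$ are determined, by (a).
We shall ensure that none of them occurs, and that every event of level $i$ has conditional probability at most $\sqrt q$.
This is vacuous for large $i$.

Assume that it has been achieved for $i+1$, and sample the variables of level $i$.
Each event of level $i+1$ is declared \emph{bad}.
It has probability at most $\sqrt q$.
For an event $E$ of level $i$, no variable of $K(E)$ was fixed in the earlier steps.
So by (iii), the probability of $E$ given these steps is at most $q$.
We declare it bad that the conditional probability of $E$ exceeds $\sqrt q$ after the present step.
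By Markov's inequality, this also has probability at most $\sqrt q$.

In both cases the bad event is determined by the variables of level $i$ in the corresponding set $V(E)$.
By (b), it shares variables with fewer than $DR^2=4D^5$ other bad events.
Since $e\sqrt q\cdot 4D^5=e/8<1$, the variables of level $i$ can be fixed so that no bad event occurs.

After the step $i=0$ all variables are fixed and every event has conditional probability less than $1$.
Hence none of the events occurs.
\end{proof}

We also need a standard tail bound.

\begin{lemma}\label{lem:tail}
Let $b>0$.
Suppose that a random process determines a number $Y_i\in[0,b]$ in step $i$, for $i=1,\ldots,s$, and that the expectation of $Y_i$ given the earlier steps is always at most $\eta$.
Then $\Pr(\sum_i Y_i\geq 2s\eta+tb)\leq e^{-t}$ for every $t>0$.
\end{lemma}

\begin{proof}
We have $e^{x}\leq 1+2x$ for $x\in[0,1]$.
So the expectation of $\exp(\sum_i Y_i/b)$ is at most $(1+2\eta/b)^s\leq\exp(2s\eta/b)$, and Markov's inequality applies.
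\end{proof}

Both upper bounds use the following experiment, with an integer parameter $a\geq 2$ and
\[
 \lambda=\lceil 100\log a\rceil.
\]
Every vertex $v$ has a list of $k$ colors and makes $\lambda$ \emph{draws} from it, uniformly and with replacement.
All draws are independent.
Let $Q(v)$ be the set of colors drawn by $v$.
Short random lists of this kind are also used in palette sparsification~\cite{ACK}.

\begin{lemma}\label{lem:draws}
Suppose that for each vertex $v$ we are given vertex sets $K(v)\subseteq U(v)$ with $v\notin U(v)$, and a set $F(v)$ of colors determined by the draws of the vertices in $U(v)$.
Assume that
\begin{enumerate}[label=(\roman*)]
 \item $|U(v)|<a^4$ for every $v$, and each vertex lies in $K(v)$ for fewer than $a^4$ vertices $v$,
 \item for every $v$, given any draws of the vertices outside $K(v)$, the probability that $|F(v)|>k/2$ is at most $e^{-\lambda}$.
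\end{enumerate}
Then there is an outcome in which $Q(v)\not\subseteq F(v)$ for every $v$.
\end{lemma}

\begin{proof}
Regard the sequence of draws of a vertex as one variable.
Let $E_v$ be the event that $Q(v)\subseteq F(v)$, and put $V(E_v)=U(v)\cup\{v\}$ and $K(E_v)=K(v)\cup\{v\}$.
Fix the draws outside $K(E_v)$, reveal the draws in $K(v)$, and then those of $v$.
This shows that $E_v$ has conditional probability at most $e^{-\lambda}+2^{-\lambda}\leq 2a^{-69}\leq(2a^4)^{-10}$.
So Lemma~\ref{lem:LLL} applies with $D=a^4$.
\end{proof}

\subsection{\boldmath Construction of the graph $G_d$}\label{subsec:Gd}

For a large integer $d$, let
\[
 k=\left\lfloor\frac{d^{3/2}}{32(\log d)^{1/4}}\right\rfloor
 \qquad\text{and}\qquad
 \rho=\frac{d}{4k}.
\]
Take disjoint sets $A$ and $B$ with $|A|=2k$ and $|B|=d^2$.
Let $G_d$ be the random bipartite graph in which each edge between $A$ and $B$ is present independently with probability $\rho$.
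We estimate $\chia(G_d)$ by a first moment argument as in~\cite{AMR}.
The unequal sizes of the sides keep the topological minors sparse, although the vertices in $A$ have degrees much larger than $d$.

\begin{lemma}\label{lem:Gd}
With probability tending to $1$ as $d\to\infty$, we have $G_d\in\cT_{2d}$ and $\chia(G_d)>k$.
\end{lemma}

\begin{proof}
A vertex in $B$ has expected degree $d/2$.
By Chernoff's bound, all vertices in $B$ have degree at most $d$ with probability at least $1-d^2e^{-d/6}$.
Assume this, let $G_d$ contain a subdivision of a graph $H$ on $n$ vertices, and identify $V(H)$ with the set of branch vertices.
At most $dn$ edges of $H$ have an end in $B$.
Every other edge of $H$ corresponds to a path with an inner vertex in $B$, and these paths are internally disjoint.
So there are at most $\min\{d^2,n^2\}\leq dn$ such edges.
Thus $G_d\in\cT_{2d}$.

\medskip

Next fix any map from $A\cup B$ to a set of $k$ colors, and let $s=\lfloor d^2/(2k)\rfloor\geq d^2/(4k)$.
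The set $A$ contains at least $k/2$ disjoint monochromatic pairs.
The set $B$ contains at least $k$ disjoint monochromatic sets of size $s$, because a maximal family of such sets misses fewer than $ks\leq|B|/2$ vertices.

Consider one of the pairs and one of the sets.
If the pair has two common neighbors in the set, then the map is not an acyclic coloring.
We have $s\to\infty$ and $s\rho^2\to 0$, so for large $d$ this happens with probability at least
\[
 \binom{s}{2}\rho^4(1-\rho^2)^{s}\geq\frac{s^2\rho^4}{4}\geq\frac{d^8}{2^{14}k^6}.
\]
There are at least $k^2/2$ such events, and they depend on disjoint sets of edges.
Hence the map is an acyclic coloring with probability at most
\[
 \exp\left(-\frac{d^8}{2^{15}k^4}\right)\leq\exp(-32d^2\log d).
\]
There are only $k^{2k+d^2}\leq\exp(4d^2\log d)$ maps, so the union bound completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

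The classes $\cS_d$ and $\cT_d$ grow with $d$, so we may assume that $d$ is large.
The lower bound follows from Lemma~\ref{lem:Gd} applied to $\lfloor d/2\rfloor$.
For the upper bound, let $G\in\cS_d$ and $a=4d$.

We first construct a vertex ordering in which few pairs have many later common neighbors.
For a given ordering, let $N^-(v)$ be the set of neighbors of $v$ that are smaller than $v$.
For $u<v$, let $\mu(u,v)$ be the number of common neighbors of $u$ and $v$ that are larger than $v$.

\begin{claim}\label{claim:order}
There is an ordering of $V(G)$ such that every vertex $v$ satisfies
\[
 |N^-(v)|\leq a\qquad\text{and}\qquad\sum_{u<v}\min\{\mu(u,v),a\}\leq 80a^{5/2}.
\]
\end{claim}

We build the ordering from the largest vertex downwards.
Let $S\neq\emptyset$ be the set of vertices not yet placed.
By the earlier choices, every vertex outside $S$ has at most $a$ neighbors in $S$.
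For distinct $u,v\in S$, let $\mu_S(u,v)$ be the number of their common neighbors outside $S$.
For $1\leq m\leq a$, let $P_m$ be the set of unordered pairs in $S$ with $\mu_S\geq m$.
We shall show that
\begin{equation}\label{eq:Pm}
 |P_m|\leq\frac{10a^2}{\sqrt m}\,|S|.
\end{equation}

Put each vertex of $S$ into a set $S'$ independently with probability $\rho=\sqrt m/a$.
Then let every vertex $w\notin S$ with at least two neighbors in $S'$ select a pair of them, uniformly and independently.
Let $H$ be the graph on $S'$ whose edges are the selected pairs.
The $1$-subdivision of $H$ is a subgraph of $G$, so $|E(H)|\leq d|S'|$.

Consider a pair in $P_m$, fix $m$ of its common neighbors $w_1,\ldots,w_m$ outside $S$, and condition on the pair lying in $S'$.
The number $n_i\geq 2$ of neighbors of $w_i$ in $S'$ has expectation at most $2+\rho a\leq 3\sqrt m$.
So with probability at least $1/2$, the average of $n_1,\ldots,n_m$ is at most $6\sqrt m$.
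For such a set $S'$, convexity gives
\[
 \sum_{i=1}^m\binom{n_i}{2}^{-1}\geq\sum_{i=1}^m\frac{2}{n_i^2}\geq\frac{1}{18},
\]
and hence the pair is selected with probability at least $1-e^{-1/18}\geq 1/19$.
Taking expectations in $|E(H)|\leq d|S'|$, we get $\rho^2|P_m|/38\leq d\rho|S|$.
This implies~\eqref{eq:Pm}.

By~\eqref{eq:Pm},
\[
 \sum_{v\in S}\ \sum_{u\in S\setminus\{v\}}\min\{\mu_S(u,v),a\}=2\sum_{m=1}^a|P_m|\leq 40a^{5/2}|S|.
\]
So the inner sum exceeds $80a^{5/2}$ for fewer than half of the vertices $v\in S$.
Moreover $G[S]$ has average degree at most $2d=a/2$, so fewer than half of its vertices have degree greater than $a$.
Choose a vertex of neither kind and make it the largest vertex of $S$.
This proves Claim~\ref{claim:order}.

\medskip

Fix this ordering.
As in~\cite{AMR}, pairs with many common neighbors will receive distinct colors.
Call $u$ a \emph{partner} of $v$ if $u<v$ and either $uv\in E(G)$ or $\mu(u,v)>a$.
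A \emph{cherry} is a triple $(u,v,w)$ such that $u<v<w$, the vertex $w$ is adjacent to $u$ and $v$, and $u$ is not a partner of $v$.
By Claim~\ref{claim:order}, every vertex has at most $a+80a^{3/2}\leq 81a^{3/2}$ partners and is the second entry of at most $80a^{5/2}$ cherries.

Let $k=\lceil 4(a\lambda)^{3/2}\rceil=O((d\log d)^{3/2})$.
Assign any lists of $k$ colors to the vertices, and draw the sets $Q(v)$ as in Section~\ref{subsec:prob}.
For a vertex $v$ and a color $\alpha$, let
\[
 X(v,\alpha)=\{x\colon\text{there is a cherry }(y,v,x)\text{ with }\alpha\in Q(y)\}.
\]
We say that $\alpha$ is \emph{heavy} at $v$ if $|X(v,\alpha)|>a$.
Since $\sum_\alpha|X(v,\alpha)|\leq 80\lambda a^{5/2}$, at most $80\lambda a^{3/2}$ colors are heavy at $v$.
A \emph{collision} at a vertex $w$ is a pair $(v,\alpha)$ with $\alpha\in Q(v)$ and $w\in X(v,\alpha)$.
Let $F(w)$ consist of all colors $\beta$ for which one of the following holds.
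\begin{enumerate}[label=(F\arabic*)]
 \item $\beta\in Q(u)$ for some partner $u$ of $w$.\label{F1}
 \item $\beta$ is heavy at $w$.\label{F2}
 \item There are a collision $(v,\alpha)$ at $w$, with $\alpha$ not heavy at $v$, and a vertex $x\in N^-(v)\cup X(v,\alpha)$ such that $x<w$ and $\beta\in Q(x)$.\label{F3}
\end{enumerate}

\begin{claim}\label{claim:acyclic}
If $f(v)\in Q(v)\setminus F(v)$ for every vertex $v$, then $f$ is an acyclic coloring of $G$.
\end{claim}

By~\ref{F1} the coloring is proper.
Suppose that $Z$ is a cycle with only two colors.
Choose an edge $vw$ of $Z$ with $v<w$ and with $v$ as large as possible, and let $\alpha=f(v)$.
By~\ref{F2}, $\alpha$ is not heavy at $v$.
The other neighbor $u$ of $w$ on $Z$ satisfies $u<v$, by the choice of $vw$.
Since $f(u)=\alpha$, it is not a partner of $v$.
So $(u,v,w)$ is a cherry and $w\in X(v,\alpha)$.

Let $x$ be the other neighbor of $v$ on $Z$.
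If $x<v$, then $x\in N^-(v)$ and $x<w$.
If $x>v$, then the argument above also gives $x\in X(v,\alpha)$, and by symmetry we may assume that $x<w$.
In both cases $(v,\alpha)$ is a collision at $w$, and $f(w)=f(x)\in Q(x)$ lies in $F(w)$ by~\ref{F3}.
This contradiction proves Claim~\ref{claim:acyclic}.

\medskip

It remains to verify the assumptions of Lemma~\ref{lem:draws}.
Let $K(w)\subseteq N^-(w)$ be the set of all $v$ for which there is a cherry $(u,v,w)$.
Each vertex lies in at most $80a^{5/2}$ of these sets.
Let $U(w)$ consist of those vertices smaller than $w$ that are partners of $w$, or lie in $N^-(v)$ for some $v\in K(w)$, or belong to a cherry whose second entry is in $K(w)\cup\{w\}$.
Then $K(w)\subseteq U(w)$, the draws in $U(w)$ determine $F(w)$, and $|U(w)|=O(a^{7/2})$.
So assumption (i) holds for large $a$.

For (ii), fix all draws outside $K(w)$.
Reveal the at most $a\lambda$ remaining draws one at a time, going through $K(w)$ in increasing order.
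A draw $\alpha$ of $v\in K(w)$ gives a collision $(v,\alpha)$ at $w$ only if $\alpha\in Q(u)$ for some $u\in N^-(w)$ with $u<v$.
All these sets $Q(u)$ are known when $\alpha$ is drawn, so the conditional probability of a collision is at most $a\lambda/k$.
Every collision at $w$ arises from such a draw.
By Lemma~\ref{lem:tail}, with probability at least $1-e^{-\lambda}$ there are at most $2a^2\lambda^2/k+\lambda$ collisions at $w$.
Each of them contributes at most $2a\lambda$ colors in~\ref{F3}, and then
\[
 |F(w)|\leq 81\lambda a^{3/2}+80\lambda a^{3/2}+\frac{4a^3\lambda^3}{k}+2a\lambda^2.
\]
The third term is at most $k/4$ and the other terms are $o(k)$ as $a\to\infty$.
So $|F(w)|\leq k/2$ for large $a$, which gives (ii).

By Lemma~\ref{lem:draws} and Claim~\ref{claim:acyclic}, the graph $G$ has an acyclic coloring from the given lists.
Hence $\cha(G)\leq k$, and Theorem~\ref{thm:density} is proved.\qed

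\section{Proof of Theorem~\ref{thm:adm}}\label{sec:adm}

The lower bound follows from Theorem~\ref{thm:AMR}.
For the upper bound it suffices to consider $r=3$ and large $p$.
Let $G\in\cA_{3,p}$, fix an ordering that shows this, and let $a=3p$.
For each vertex $v$, take a maximal family of back paths from $v$ of length at most $3$ that pairwise share only $v$.
Let $C_v$ be the set of their vertices other than $v$.
Then $|C_v|\leq a$, and every back path from $v$ of length at most $3$ meets $C_v$.
In particular, $C_v$ contains all smaller neighbors of $v$.

We first show that a cycle with two colors can be detected by following the sets $C_v$ for two steps.

\begin{claim}\label{claim:pattern}
Let $f$ be a coloring with $f(v)\neq f(z)$ whenever $z\in C_v$.
If $f$ is not acyclic, then there are a vertex $v$, distinct vertices $x,w\in C_v$ with $v\in C_w$, and vertices $y\in C_x\setminus\{v\}$ and $u\in C_w\setminus\{v\}$, possibly equal, such that
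\[
 f(x)=f(w)\qquad\text{and}\qquad f(y)=f(v)=f(u).
\]
\end{claim}

The coloring $f$ is proper, so there is a cycle $Z$ of even length on which two colors alternate.
We observe that
\begin{equation}\label{eq:step}
 \text{if $z_1,z_2,z_3$ are consecutive on $Z$ and $z_3<z_1$, then $z_2\in C_{z_1}$.}
\end{equation}
This is clear if $z_2<z_1$.
Otherwise $z_1z_2z_3$ is a back path from $z_1$, and $z_3\notin C_{z_1}$ because $f(z_3)=f(z_1)$.

Choose three consecutive vertices of $Z$ such that the smallest of them, say $z$, is as large as possible.
Suppose that $z,v,w,u$ are consecutive on $Z$, in either direction, and that $v,w>z$.
Then $u<z$ by the choice of $z$.
Hence
\begin{equation}\label{eq:four}
 z\in C_v,\qquad u\in C_w,\qquad w\in C_v,\qquad v\in C_w,
\end{equation}
where the last two relations follow from~\eqref{eq:step}.
If $u\in C_z$, then the claim holds with $x=z$ and $y=u$.
Otherwise the back path $zvwu$ meets $C_z$ neither in $u$ nor in $w$, as $f(w)=f(z)$, and so $v\in C_z$.

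We may therefore assume that both neighbors of $z$ on $Z$ lie in $C_z$.
Indeed, this is clear for a neighbor $v<z$.
For a neighbor $v>z$ it follows from~\eqref{eq:step} if the vertex after $v$ is smaller than $z$, and from the previous paragraph if that vertex is larger than $z$.

If there are consecutive vertices $z,v,w,u$ with $v,w>z$, then by~\eqref{eq:four} the claim holds with $x=z$ and with $y$ the neighbor of $z$ on $Z$ other than $v$.
If there are none, then $z$ is the middle vertex of the chosen triple.
So $Z$ has consecutive vertices $y,x,z,w,u$, possibly with $y=u$, such that $x,w>z$ and $y,u<z$.
Then $y\in C_x$ and $z,u\in C_w$, and the claim holds with $v=z$.
This proves Claim~\ref{claim:pattern}.

\medskip

Let $\tau=(a\lambda)^{4/3}$, $h=a^2\lambda/\tau$, and $k=\lceil 4\tau\rceil=O((p\log p)^{4/3})$.
Assign any lists of $k$ colors to the vertices, and draw the sets $Q(v)$ as in Section~\ref{subsec:prob}.
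Fix a vertex $v$ and let
\[
 K(v)=\{w\in C_v\colon v\in C_w\}.
\]
For $x\in C_v$, let $S_x$ be the union of the sets $Q(y)$ over all $y\in C_x\setminus(C_v\cup\{v\})$.
Then $|S_x|\leq a\lambda$.
Call a color \emph{heavy} if it lies in $S_x$ for more than $h$ vertices $x\in C_v$.
There are at most $a^2\lambda/h=\tau$ heavy colors.
Let $F(v)$ consist of all colors $\alpha$ for which one of the following holds.
\begin{enumerate}[label=(G\arabic*)]
 \item $\alpha\in Q(z)$ for some $z\in C_v$.\label{G1}
 \item $\alpha$ is heavy.\label{G2}
 \item $\alpha\in S_x\cap S_w$ for some distinct $x\in C_v$ and $w\in K(v)$ with $Q(x)\cap Q(w)\neq\emptyset$.\label{G3}
\end{enumerate}

Every coloring $f$ with $f(v)\in Q(v)\setminus F(v)$ for all $v$ is acyclic.
Otherwise Claim~\ref{claim:pattern} applies, by~\ref{G1}, and gives vertices $y,x,v,w,u$.
The vertices $y$ and $u$ have the color of $v$, so they are not in $C_v$.
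Hence $f(v)\in S_x\cap S_w$.
Since also $f(x)\in Q(x)\cap Q(w)$, we get $f(v)\in F(v)$ by~\ref{G3}, a contradiction.

Again it remains to verify the assumptions of Lemma~\ref{lem:draws}.
Let $U(v)$ be the union of $C_v$ and all sets $C_x\setminus\{v\}$ with $x\in C_v$.
The draws in $U(v)$ determine $F(v)$, and $|U(v)|\leq a+a^2$.
A vertex $w$ lies in $K(v)$ only if $v\in C_w$, hence for at most $a$ vertices $v$.
This gives (i).

For (ii), fix all draws outside $K(v)$.
This determines all sets $S_x$, the heavy colors, and the sets $Q(x)$ with $x\in C_v\setminus K(v)$.
Reveal the at most $a\lambda$ remaining draws one at a time, finishing each vertex of $K(v)$ before starting the next.
For a draw $\beta$ of $w\in K(v)$, let $Y$ count the colors $\alpha\in S_w$ that are not heavy and for which some $x\in C_v$, with $Q(x)$ known before the draws of $w$, satisfies $\alpha\in S_x$ and $\beta\in Q(x)$.
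Every color in~\ref{G3} that is not heavy is counted at least once, namely at a draw of whichever of $x$ and $w$ is revealed later.

We have $0\leq Y\leq a\lambda$.
A color that is not heavy lies in at most $h$ sets $S_x$, so it is counted for at most $h\lambda$ values of $\beta$.
Thus the conditional expectation of $Y$ is at most $a\lambda\cdot h\lambda/k$.
By Lemma~\ref{lem:tail}, with probability at least $1-e^{-\lambda}$ we have
\[
 |F(v)|\leq a\lambda+\tau+\frac{2a^2\lambda^3h}{k}+a\lambda^2.
\]
The third term equals $2\tau^2/k\leq\tau/2$, and the first and last terms are $o(\tau)$ as $a\to\infty$.
So $|F(v)|\leq 2\tau\leq k/2$ for large $a$, which gives (ii).
Lemma~\ref{lem:draws} now yields $\cha(G)\leq k$, and Theorem~\ref{thm:adm} is proved.\qed

\end{document}
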